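# Inductive weights of $p$-solvable groups through Clifford theory

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Fix a prime $p$. Alperin's weights [2] are meant to count simple modules in characteristic $p$. Dade's analogous conjecture for ordinary characters, proved by Robinson for $p$-solvable groups [17], concerns an alternating sum and gives no labels for individual characters. Puig supplies such labels in [16], building on [15]. Given a *polarization* $\omega$, he defines the *inductive weights* of a finite $p$-solvable group, or of a central extension of one. He proves that their conjugacy classes correspond bijectively to the absolutely irreducible characters, compatibly with automorphisms, blocks and defects [16, 1.3 and Corollary 8.7].

**1.2.** His proof, the only one we know, extends the theory of pointed groups and fusions to central extensions. It then determines source algebras, constructs Morita equivalences with normalizers, and links characters to weights through auxiliary sequences. The existence of polarizations is quoted from [14, Theorem 9.21].

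**1.3.** This note gives a proof that needs none of these tools. The point is that weights obey the same two Clifford correspondences as characters, with respect to a normal subgroup which is either a $p$-group or a $p'$-group (§4). One induction then yields the theorem, for every polarization and every central extension (Theorem 5.4). No result of [15] or [16] enters the proof. In §6 we check that our direct definition of inductive weights describes Puig's set.

**1.4.** We also construct the required splitting, instead of quoting it (Theorem 3.2). Its existence is a theorem of Dade and Puig [7], [13], and the proofs known to us use Dade's classification of endo-permutation modules for abelian $p$-groups [6]. Ours counts the Jordan blocks of one generic nilpotent operator and then takes a greatest common divisor. We have not found this argument in the literature.

**1.5.** The inductive weights and the order of the reductions are Puig's. Treating Alperin weights of $p$-solvable groups by Clifford theory and the Glauberman correspondence is the method of Isaacs and Navarro [10] and Turull [20]. Proposition 3.3 is a form of Dade's theorem on Clifford extensions [7]; compare [11], [19] and [5]. Generic Jordan types are studied in [8], which contains a much more general version of the comparison in Step 2 of Theorem 3.2. The Jordan type of endotrivial modules is treated in [4], and our functor $\mathcal M$ is of the kind used in [3].

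## 2. Notation and quoted results

**2.1.** We start from a complete discrete valuation ring $\mathcal O_0$ of characteristic zero, whose residue field $k$ is algebraically closed of characteristic $p$. Let $\mathcal K$ be an algebraic closure of its field of fractions. The integral closure $\mathcal O$ of $\mathcal O_0$ in $\mathcal K$ is a valuation ring with residue field $k$. Reduction identifies the group $U$ of $p'$-roots of unity in $\mathcal K$ with the torsion subgroup of $k^*$.

A *$\mathcal K^*$-group* is a central extension $\hat G$ of a finite group $G$ by $\mathcal K^*$. Isomorphisms are required to fix $\mathcal K^*$, and *natural* means compatible with isomorphisms. The inverse images of subgroups are written $\hat H$, $\hat N_G(Q)$, $\hat C_G(Q)$, and so on. We denote by $\mathcal K_*\hat G$ the twisted group algebra and by ${\rm Irr}(\hat G)$ its set of irreducible characters. The *defect* of $\chi\in{\rm Irr}(\hat G)$ is defined by $p^{{\rm d}(\chi)}=|G|_p/\chi(1)_p$.

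**2.2.** The map $x\mapsto x^{|G|}$ is the transfer homomorphism $\hat G\to\mathcal K^*$. Its kernel $X$ is finite and $\hat G=\mathcal K^*X$, so the character theory of finite groups applies to $\hat G$. Let $\mathcal O_*\hat G$ be the $\mathcal O$-span of the elements of finite order, and let $k_*\hat G$ be its reduction. The latter is a direct factor of $k[X/X_0]$, where $X_0$ is the Sylow $p$-subgroup of $X\cap\mathcal K^*$.

A *block* is a primitive central idempotent of $k_*\hat G$. A character *meets* an idempotent of $k_*\hat G$ if that idempotent does not annihilate the reduction of a lattice affording it. Each irreducible character belongs to the unique block that it meets.

A central extension by $\mathcal O_0^*$, as in [16], is replaced by its central product with $\mathcal K^*$. This does not change its absolutely irreducible characters, their defects or their blocks. An ordinary group $G$ is replaced by $\mathcal K^*\times G$.

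**2.3.** We recall Clifford's two correspondences [9, Chapters 6 and 11]. Let $M$ be normal in $G$, and let $\theta\in{\rm Irr}(\hat M)$ have stabilizer $G_\theta$ and central idempotent $e_\theta$. Write ${\rm Irr}(\hat G|\theta)$ for the set of irreducible characters lying over $\theta$. As $\theta$ runs over representatives of the $G$-orbits, these sets partition ${\rm Irr}(\hat G)$. Induction is a defect-preserving bijection
$${\rm Irr}(\hat G_\theta|\theta)\cong{\rm Irr}(\hat G|\theta).\tag{2.3.1}$$

Suppose that $G_\theta=G$, and put $A_\theta=\mathcal K_*\hat Me_\theta={\rm End}(V)$. Consider the pairs $(x,s)\in\hat G\times A_\theta^*$ whose two entries induce the same automorphism of $A_\theta$. Modulo the pairs $(y,ye_\theta)$ with $y\in\hat M$, they form a $\mathcal K^*$-group $\hat G[\theta]$ with quotient $G/M$. We write $[x,s]$ for the class of $(x,s)$; the scalar $\lambda$ is $[\lambda,e_\theta]$. Conjugation by $g\in G$ acts on $\hat G[\theta]$ as conjugation by $gM$.

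If $W$ is a $\hat G[\theta]$-module, let $x$ act on $V\otimes W$ as $s\otimes[x,s]$. This gives a natural bijection
$${\rm Irr}(\hat G|\theta)\cong{\rm Irr}(\hat G[\theta]),\qquad \chi\mapsto\bar\chi,\qquad {\rm d}(\chi)={\rm d}(\theta)+{\rm d}(\bar\chi).\tag{2.3.2}$$
It is compatible with restriction to subgroups containing $M$.

**2.4.** If a finite $p$-group $Q$ acts on a $k$-algebra $A$, let ${\rm Br}_Q\colon A^Q\to A(Q)$ be the quotient by the relative traces from proper subgroups. When $Q$ permutes a basis, the fixed basis elements give a basis of $A(Q)$. In that case $\dim A(Q)\equiv\dim A \pmod p$, and $A(Z)(Q/Z)=A(Q)$ for $Z$ normal in $Q$.

A *Dade pair* $(Q,S)$ consists of a finite $p$-group $Q$ and a full matrix algebra $S$ over $k$, of dimension prime to $p$, with an action of $Q$ permuting a basis. We use two elementary facts ([6], [18, §28]). The action lifts to a unique homomorphism $Q\to S^*$, and $S(Q)$ is again a full matrix algebra. In particular, $(Q/Z,S(Z))$ is a Dade pair for $Z$ normal in $Q$.

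**2.5.** Let $K$ be a $p'$-subgroup of $G$. For $\theta\in{\rm Irr}(\hat K)$, the algebra $\mathcal O_*\hat Ke_\theta$ is a full matrix algebra over $\mathcal O$ of rank prime to $p$. We denote its reduction by $S_\theta$, and keep the name $e_\theta$ for the reduced idempotent.

Let $Q$ be a $p$-subgroup of $G$ normalizing $K$. It permutes a basis of $k_*\hat G$, and $(k_*\hat G)(Q)=k_*\hat C_G(Q)$; the same holds for $K$. If $Q$ fixes $\theta$, then $S_\theta$ is a direct summand of a permutation $kQ$-module, so $(Q,S_\theta)$ is a Dade pair. Moreover $k_*\hat C_K(Q)$ is the product of the matrix algebras $S_\theta(Q)$, over the $Q$-fixed $\theta$. We thus get a natural bijection $\theta\mapsto\theta_Q$ from the $Q$-fixed elements of ${\rm Irr}(\hat K)$ onto ${\rm Irr}(\hat C_K(Q))$, with
$${\rm Br}_Q(e_\theta)=e_{\theta_Q}\quad\text{and}\quad S_\theta(Q)=S_{\theta_Q}.\tag{2.5.1}$$
This is the Glauberman correspondence, in Alperin's description [1]. Note that $\hat C_K(Q)$ centralizes $\hat Q$, because the commutator pairs two groups of coprime orders into $\mathcal K^*$.

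**2.6.** Finally we quote Fong's theorem [12, Theorem 10.20], applied to $X/X_0$: *if $G$ is $p$-solvable, $K=\mathbb O_{p'}(G)$, and $\theta\in{\rm Irr}(\hat K)$ is $G$-invariant, then $e_\theta$ is a block of $\hat G$.*

## 3. Polarizations

**3.1.** For a Dade pair $(Q,S)$, set
$$\Gamma(Q,S)=\{(\alpha,s)\in{\rm Aut}(Q)\times S^*\ :\ sus^{-1}=\alpha(u)\text{ in }S^*\text{ for all }u\in Q\}.$$
By uniqueness of the lifting, it is enough that $sus^{-1}$ and $\alpha(u)$ act on $S$ in the same way for all $u$. This group acts on $S(Q)$. We call *polarization* any natural family of homomorphisms $\omega\colon\Gamma(Q,S)\to S(Q)^*$ such that:

**3.1.1.** $\omega(1,s)={\rm Br}_Q(s)$ for every $s\in(S^Q)^*$.

**3.1.2.** Conjugation by $\omega(\gamma)$ is the action of $\gamma$ on $S(Q)$.

Every polarization in Puig's sense gives such a family (see 6.2). His further compatibility conditions will not be needed.

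**Theorem 3.2.** *There is a polarization, and it can be defined without any choice.*

**Proof:** For $Q=1$, take the identity. Suppose next that $Q\ne1$ is elementary abelian. Write $S={\rm End}(V)$ and $S(Q)={\rm End}(W)$, and put $n=\dim W$. Let $\Lambda=k[t_u:u\in Q]$ be a polynomial ring, with field of fractions $F$, and set
$$x=\sum_{u\in Q}t_u(u-1)\in\Lambda Q.\tag{3.2.1}$$
Then $x^p=0$. For a finite-dimensional $kQ$-module $Y$, put
$$\mathcal M(Y)={\rm Ker}(x)/{\rm Im}(x^{p-1}),$$
computed on $Y\otimes\Lambda$. The dimension of $F\otimes_\Lambda\mathcal M(Y)$ is the number of *short* Jordan blocks of $x$ on $Y\otimes F$, that is, blocks of size less than $p$.

*Step 1: modules induced from proper subgroups have no short block.* It suffices to treat a subgroup $R$ of index $p$. In $F[Q/R]\cong F[z]/(z^p)$, the image of $x$ has zero constant term, and its coefficient of $z$ is a nonzero linear form in the $t_u$. Hence $1,x,\dots,x^{p-1}$ is a basis of $F[Q/R]$. By Nakayama's lemma, it is also a basis of $FQ$ over $FR$. So modules induced from $R$ become free over $F[x]$.

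*Step 2: the number $m$ of short blocks on $V\otimes F$ satisfies $1\le m\le n$.* We have $m\ge1$ because $p\nmid\dim V$.

Under conjugation, $S$ is a permutation module with $n^2$ fixed basis elements. By Step 1, the operator
$$y\colon s\mapsto\sum_u t_u(usu^{-1}-s)$$
has exactly $n^2$ short blocks on $S\otimes F$. We compare it with
$${\rm ad}(x)\colon s\mapsto xs-sx=\sum_u t_u(usu^{-1}-s)\,u .$$
Define a $k$-linear bijection $\rho$ of $S\otimes\Lambda$ by
$$\rho\Big(s\otimes\prod_u t_u^{m_u}\Big)=s\prod_u u^{m_u}\otimes\prod_u t_u^{m_u}.\tag{3.2.2}$$
Since $Q$ is abelian, $\rho\circ y={\rm ad}(x)\circ\rho$. Since $u^p=1$, the map $\rho$ is linear over $k[t_u^p:u\in Q]$. It therefore extends to a bijection of $S\otimes F$ which is linear over the subfield $k(t_u^p:u\in Q)$, of finite index in $F$. Thus the kernels of $y^i$ and ${\rm ad}(x)^i$ have the same dimension for all $i$, and ${\rm ad}(x)$ also has $n^2$ short blocks.

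Now decompose $V\otimes F$ into Jordan blocks $V_i$. Then $S\otimes F$ is the direct sum of the ${\rm ad}(x)$-stable spaces ${\rm Hom}_F(V_i,V_j)$. Of these, $m^2$ have dimension prime to $p$, and each of those contains a short block. Hence $m^2\le n^2$.

*Step 3: definition of $\omega$.* The algebra $S^Q={\rm End}_{kQ}(V)$ acts on $\mathcal M(V)$. A relative trace from a proper subgroup factors through an induced module, so it annihilates $F\otimes\mathcal M(V)$ by Step 1. This space is therefore a module for the matrix algebra $S(Q)\otimes F$, and by Step 2 it is isomorphic to $W\otimes F$.

Consequently the $(S^Q\otimes\Lambda)$-linear maps $\mathcal M(V)\to W\otimes F$ form a line over $F$. Call such a map *primitive* if it takes its values in $W\otimes\Lambda$ and the coordinates of its values have greatest common divisor $1$. Since $\mathcal M(V)$ is finitely generated and $\Lambda$ is factorial, a primitive map $\phi$ exists and is unique up to a factor in $\Lambda^*=k^*$.

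Let $\gamma=(\alpha,s)\in\Gamma(Q,S)$, and let $\alpha$ act on $\Lambda$ by $t_u\mapsto t_{\alpha(u)}$. Then $s\otimes\alpha$ commutes with $x$, so $\gamma$ acts semilinearly on $\mathcal M(V)$. Choose $a\in S(Q)^*$ acting on $S(Q)$ as $\gamma$ does. The map $(a\otimes\alpha)^{-1}\phi\,\gamma$ is again primitive. Hence exactly one scalar multiple $\omega(\gamma)$ of $a$ satisfies
$$\phi\circ\gamma=(\omega(\gamma)\otimes\alpha)\circ\phi .\tag{3.2.3}$$
This equation determines $\omega(\gamma)$ and is unchanged when $\phi$ is rescaled. It follows that $\omega$ is a natural homomorphism. Condition 3.1.2 holds by construction, and 3.1.1 holds because $\phi$ is $S^Q$-linear.

*Step 4: arbitrary $Q$.* If $Q$ is not elementary abelian, let $Z=\Omega_1(Z(Q))$. By induction on $|Q|$, define
$$\omega_{(Q,S)}(\alpha,s)=\omega_{(Q/Z,\,S(Z))}\big(\bar\alpha,\ \omega_{(Z,S)}(\alpha|_Z,s)\big),$$
where $\bar\alpha$ is the automorphism of $Q/Z$ induced by $\alpha$. The argument on the right lies in $\Gamma(Q/Z,S(Z))$ by 3.1.2 for $(Z,S)$. Naturality and the two conditions are inherited, since ${\rm Br}_{Q/Z}\circ{\rm Br}_Z={\rm Br}_Q$ on $S^Q$. ∎

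From now on $\omega$ is an arbitrary polarization. It is used only through the next result.

**Proposition 3.3.** *Let $K$ be a normal $p'$-subgroup of $G$, let $\theta\in{\rm Irr}(\hat K)$ be $G$-invariant, and let $N$ be the normalizer of a $p$-subgroup $Q$ of $G$. Then $\omega$ lifts $N/C_K(Q)\cong NK/K$ to a natural isomorphism $\sigma_Q$ from $\hat N[\theta_Q]$ onto the inverse image of $NK/K$ in $\hat G[\theta]$.*

**Proof:** Let $E$ be the group of pairs $(n,s)\in N\times A_\theta^*$ such that $n$ acts on $A_\theta$ as $s$ does and $\det s\in U$. Since $p\nmid\theta(1)$, it is a central extension of $N$ by $U$. Automorphisms of a matrix algebra over the local ring $\mathcal O$ are inner, so each such $s$ is a unit of $\mathcal O_*\hat Ke_\theta$.

Reduction identifies $E$ with the analogous group of pairs $(n,\bar s)\in N\times S_\theta^*$, because both are extensions of $N$ by $U$. For these pairs, the determinant condition says exactly that the pair has finite order. Define $E'$ in the same way from $\theta_Q$.

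Let $c_n$ be the automorphism of $Q$ induced by $n$. By (2.5.1) and 3.1.2, the rule
$$(n,\bar s)\mapsto\big(n,\omega(c_n,\bar s)\big)$$
defines a homomorphism $E\to E'$. It is the identity on $U$ by 3.1.1, so it is an isomorphism. Write it $(n,s)\mapsto(n,s')$.

Now consider the group of pairs $(x,s)$, where $x\in\hat N$ lifts some $n$ with $(n,s)\in E$. The maps $(x,s)\mapsto[x,s]$ and $(x,s)\mapsto[x,s']$ send it onto the two groups in the statement. Their kernels consist of the pairs $(y,s)$, with $y\in\hat C_K(Q)$ of finite order prime to $p$, such that $s=ye_\theta$, respectively $s'=ye_{\theta_Q}$. For these $y$, condition 3.1.1 gives $(ye_\theta)'=ye_{\theta_Q}$. The kernels are thus equal, and we set $\sigma_Q[x,s']=[x,s]$. No choice has been made. ∎

## 4. Clifford theory of the charactered weights

**4.1.** Let $Q$ be a $p$-subgroup of $G$ and let $\psi\in{\rm Irr}(\hat N_G(Q))$. The irreducible characters $\mu$ of $\hat Q$ lying under $\psi$ are conjugate. We call $(Q,\psi)$ a *charactered weight*, or simply a *weight*, if ${\rm d}(\psi)={\rm d}(\mu)$. This integer is its *defect*.

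As $b$ runs over the blocks of $\hat G$, the ${\rm Br}_Q(b)$ are orthogonal central idempotents of $k_*\hat N_G(Q)$ with sum $1$. The *block* of the weight is the unique $b$ such that $\psi$ meets ${\rm Br}_Q(b)$. We denote by ${\rm Chw}(\hat G)$ the set of $G$-conjugacy classes of weights.

**4.2.** Let $M$ be a normal subgroup of $G$ which is either a $p'$-group or a nontrivial $p$-group, and let $\theta\in{\rm Irr}(\hat M)$. Say that $Q$ is *adapted* to $\theta$ if it fixes $\theta$ and, in the second case, contains $M$.

For such a $Q$, the group $M_Q=M\cap N_G(Q)$ is $C_M(Q)$ in the first case and $M$ in the second. In the first case $\theta_Q\in{\rm Irr}(\hat M_Q)$ was defined in 2.5; in the second, put $\theta_Q=\theta$. In both cases $\theta\mapsto\theta_Q$ is injective, commutes with conjugation and preserves defects.

A weight $(Q,\psi)$ *lies over* $\theta$ if $Q$ is adapted to $\theta$ and $\psi$ lies over $\theta_Q$. Let ${\rm Chw}(\hat G|\theta)$ be the set of classes containing such a weight. By Clifford's theorem:

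**4.2.1.** *The characters $\theta$ under a given weight $(Q,\psi)$, if there are any, form one $N_G(Q)$-orbit.*

If $M$ is a $p'$-group, every weight lies over some $\theta$, by 2.5. If $M$ is a $p$-group, $(Q,\psi)$ lies over $\theta$ exactly when $M\subset Q$ and some $\mu\in{\rm Irr}(\hat Q)$ under $\psi$ restricts to a multiple of $\theta$.

**Proposition 4.3.** *Inducing $\psi$ from $\hat N_{G_\theta}(Q)$ to $\hat N_G(Q)$ gives a natural defect-preserving bijection*
$${\rm Chw}(\hat G_\theta|\theta)\cong{\rm Chw}(\hat G|\theta).$$

**Proof:** Let $Q$ be adapted to $\theta$. The stabilizer of $\theta_Q$ in $N_G(Q)$ is $N_{G_\theta}(Q)$, so (2.3.1) applies to the characters over $\theta_Q$. It preserves ${\rm d}(\psi)$, and a character $\mu$ under $\psi$ also lies under the induced character. Hence the weights of $\hat G_\theta$ over $\theta$ correspond bijectively and $G_\theta$-equivariantly to the weights of $\hat G$ over $\theta$.

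Suppose that $g\in G$ carries one weight of $\hat G$ over $\theta$ to another such weight $(Q,\psi)$. By 4.2.1, we may correct $g$ by an element of $N_G(Q)$, which fixes $(Q,\psi)$, so that it fixes $\theta$. Thus the conjugacy classes correspond. ∎

**Proposition 4.4.** *If $\theta$ is $G$-invariant, there is a natural bijection*
$${\rm Chw}(\hat G|\theta)\cong{\rm Chw}(\hat G[\theta])$$
*which lowers defects by ${\rm d}(\theta)$.*

**Proof:** By Sylow's theorem, every $p$-subgroup of $G/M$ has the form $\bar Q=QM/M$ with $Q$ adapted to $\theta$, and $Q$ is unique up to $M$-conjugacy. By the Frattini argument, the normalizer of $\bar Q$ is $N_G(Q)M/M$. There is a natural isomorphism
$$\hat N_G(Q)[\theta_Q]\cong \hat N_{G/M}(\bar Q),$$
where the right side is taken in $\hat G[\theta]$. It is the identity if $M$ is a $p$-group, and $\sigma_Q$ if $M$ is a $p'$-group. Hence (2.3.2) gives a bijection $\psi\mapsto\bar\psi$ from ${\rm Irr}(\hat N_G(Q)|\theta_Q)$ onto ${\rm Irr}(\hat N_{G/M}(\bar Q))$, with ${\rm d}(\psi)={\rm d}(\theta)+{\rm d}(\bar\psi)$.

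Take $\mu\in{\rm Irr}(\hat Q)$ under $\psi$, and an irreducible character $\mu^+$ of $\hat Q\hat M_Q$ between them. If $M$ is a $p$-group, then $\mu^+=\mu$. Otherwise $\hat Q\hat M_Q$ is a central product and $\mu^+=\mu\otimes\theta_Q$. Either way, ${\rm d}(\mu^+)={\rm d}(\mu)$.

By (2.3.2) again, $\mu^+$ corresponds to a character $\bar\mu$ of the inverse image of $\bar Q$, lying under $\bar\psi$, with ${\rm d}(\mu)={\rm d}(\theta)+{\rm d}(\bar\mu)$. Therefore $(Q,\psi)$ is a weight if and only if $(\bar Q,\bar\psi)$ is one.

The map $(Q,\psi)\mapsto(\bar Q,\bar\psi)$ on weights is surjective, and it is $G$-equivariant by naturality. If two weights have the same image, conjugating one of them by an element of $M$ makes their subgroups equal without changing the image. Their characters are then equal too. ∎

## 5. The inductive weights

**5.1.** Assume from now on that $G$ is $p$-solvable. Put $H_0=G$ and $K_0=1$, and let $\theta_0$ be the unique element of ${\rm Irr}(\hat K_0)$. For $i\ge1$, put $K_i=\mathbb O_{p'}(H_{i-1})$, take $\theta_i\in{\rm Irr}(\hat K_i|\theta_{i-1})$, and let $H_i$ be its stabilizer in $H_{i-1}$.

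The sequence $(H_i,K_i,\theta_i)$ becomes constant, say equal to $(H,K,\theta)$. Then $K=\mathbb O_{p'}(H)$ and $\theta$ is $H$-invariant. We call $(H,\theta)$ a *Fong pair*.

Since $K\subset H_i$, the restriction of $\theta$ to $\hat K_i$ is a multiple of $\theta_i$. So the pair determines the whole sequence, and its stabilizer in $G$ is $H$. We obtain representatives for the conjugacy classes of Fong pairs by letting each $\theta_i$ run over representatives for the $H_{i-1}$-orbits.

**Proposition 5.2.** *For $\mathcal X={\rm Irr}$ and for $\mathcal X={\rm Chw}$, induction gives a natural defect-preserving bijection*
$$\bigsqcup_{(H,\theta)}\mathcal X(\hat H|\theta)\cong\mathcal X(\hat G),\tag{5.2.1}$$
*where $(H,\theta)$ runs over representatives for the classes of Fong pairs. The image of $\mathcal X(\hat H|\theta)$ consists of the elements belonging to one block, namely $b={\rm Tr}_H^G(e_\theta)$.*

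**Proof:** Every irreducible character or weight of $\hat H_{i-1}$ lies over some $\theta_i\in{\rm Irr}(\hat K_i)$. We claim that it lies over $\theta_{i-1}$ exactly when $\theta_i$ does. Indeed, $e_{\theta_{i-1}}$ is central in $k_*\hat H_{i-1}$. Its product with $e_{\theta_i}$ is $e_{\theta_i}$ if $\theta_i$ lies over $\theta_{i-1}$, and is zero otherwise. This proves the claim for characters. For a weight $(Q,\psi)$, apply ${\rm Br}_Q$ to this product and use (2.5.1).

Hence (2.3.1) and Proposition 4.3 give
$$\bigsqcup_{\theta_i}\mathcal X(\hat H_i|\theta_i)\cong\mathcal X(\hat H_{i-1}|\theta_{i-1}),$$
where $\theta_i$ runs over representatives for the $H_{i-1}$-orbits in ${\rm Irr}(\hat K_i|\theta_{i-1})$. Iterating yields (5.2.1).

Put $e=e_\theta$, so that $e=ee_{\theta_i}$ for all $i$. Two distinct Fong pairs first differ at some $\theta_i$, with the same group $K_i$, so their idempotents are orthogonal. In particular,
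$$exe=0\ \text{ for }x\in\hat G\setminus\hat H,\qquad e(k_*\hat G)e=k_*\hat He.\tag{5.2.2}$$
Thus $b$ is a central idempotent with $be=e$, and nonconjugate pairs give orthogonal idempotents $b$.

If $b'=b'b$ is a central idempotent, then $b'e$ is a central idempotent of $k_*\hat He$. By 2.6 it is $0$ or $e$, so $b'={\rm Tr}_H^G(b'e)$ is $0$ or $b$. Hence $b$ is a block.

A character induced from ${\rm Irr}(\hat H|\theta)$ meets $e$, and therefore meets $b$. If $(Q,\psi)$ is induced from a weight of $\hat H$ over $\theta$, then $\psi$ meets $e_{\theta_Q}={\rm Br}_Q(b){\rm Br}_Q(e)$, and therefore meets ${\rm Br}_Q(b)$. ∎

**5.3.** For a Fong pair $(H,\theta)$, put $\hat L=\hat H[\theta]$ and $O=\mathbb O_p(L)$, where $L=H/K$. For $\nu\in{\rm Irr}(\hat O)$, put
$$\tau=(H,\theta,\nu)\quad\text{and}\quad\hat G_\tau=\hat L_\nu[\nu].$$
As $L$ is $p$-solvable and $\mathbb O_{p'}(L)=1$, either $L=1$ or $O\neq1$. So $|G_\tau|<|G|$ unless $G=1$.

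For $\mathcal X={\rm Irr}$ and for $\mathcal X={\rm Chw}$, the correspondences of 2.3, 4.3, 4.4 and 5.2 compose to a natural injection
$$\iota_\tau\colon\ \mathcal X(\hat G_\tau)\cong\mathcal X(\hat L_\nu|\nu)\cong\mathcal X(\hat L|\nu)\subset\mathcal X(\hat L)\cong\mathcal X(\hat H|\theta)\hookrightarrow\mathcal X(\hat G).\tag{5.3.1}$$
In both cases:

**5.3.2.** *The map $\iota_\tau$ raises defects by ${\rm d}(\nu)$, and its image lies in the block ${\rm Tr}_H^G(e_\theta)$.*

**5.3.3.** *Nonconjugate triples $\tau$ have disjoint images.*

The second statement follows from Proposition 5.2 and from 2.3 or 4.2.1. For characters, the images cover ${\rm Irr}(\hat G)$; for weights, they need not cover ${\rm Chw}(\hat G)$.

We define the set ${\rm Inw}^\omega(\hat G)$ of classes of *inductive weights* by induction on $|G|$. If $G=1$, it consists of the unique weight. Otherwise
$${\rm Inw}^\omega(\hat G)=\bigcup_\tau\iota_\tau\big({\rm Inw}^\omega(\hat G_\tau)\big).\tag{5.3.4}$$

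**Theorem 5.4.** *For every polarization $\omega$ and every $\mathcal K^*$-group $\hat G$ with $p$-solvable quotient $G$, there is a natural bijection*
$$\Phi_{\hat G}\colon{\rm Irr}(\hat G)\cong{\rm Inw}^\omega(\hat G)$$
*which preserves blocks and defects. In particular, for an ordinary finite $p$-solvable group $G$, it commutes with ${\rm Out}(G)$.*

**Proof:** We argue by induction on $|G|$, the case $G=1$ being trivial. The set ${\rm Inw}^\omega(\hat G)$ is natural by induction, since the maps $\iota_\tau$ are natural. Conjugation by $G$ acts trivially on ${\rm Irr}(\hat G)$ and on ${\rm Chw}(\hat G)$. Hence, by 5.3.3, as $\tau$ runs over representatives for the conjugacy classes of triples,
$${\rm Irr}(\hat G)=\bigsqcup_\tau\iota_\tau\big({\rm Irr}(\hat G_\tau)\big)\quad\text{and}\quad{\rm Inw}^\omega(\hat G)=\bigsqcup_\tau\iota_\tau\big({\rm Inw}^\omega(\hat G_\tau)\big).$$
We may therefore define a bijection by
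$$\Phi_{\hat G}\circ\iota_\tau=\iota_\tau\circ\Phi_{\hat G_\tau}.\tag{5.4.1}$$
It preserves blocks and defects, by 5.3.2 and induction.

Conjugation by $g\in G$ induces an isomorphism $\hat G_\tau\cong\hat G_{{}^g\tau}$ compatible with the maps $\iota$ and, by induction, with the maps $\Phi$. So (5.4.1) holds for every triple $\tau$, and $\Phi_{\hat G}$ does not depend on the representatives. Any isomorphism of $\mathcal K^*$-groups carries triples to triples and, for the same reasons, respects (5.4.1). This proves naturality. ∎

## 6. Comparison with Puig's definitions

**6.1.** We now evaluate the definitions of [16] on a Fong pair, to check that they give (5.3.4). Nothing here is used in §§2–5.

A charactered weight in [16, 6.6] is a triple $(\hat Q,\mu,\zeta)$, where $\zeta$ is a character of defect zero of $\hat N_G(Q)_\mu[\mu]$. By 2.3, the $N_G(Q)$-orbits of such triples correspond to our weights $(Q,\psi)$, with the same defect. The block assigned in [16, 6.7–6.8] is the block $b$ such that ${\rm Br}_Q(b)f=f$, for a block $f$ of the centralizer of $\hat Q$ met by $\psi$. This is the block of 4.1.

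The weights with $Q=1$ are inductive by definition in [16]. They are also inductive here. Indeed, such a weight comes from a character of defect zero of $\hat L$, so ${\rm d}(\nu)=0$ for any $\nu$ under it. As $\nu(1)^2\le|O|$, we get $O=1$, hence $L=1$.

**6.2.** Let $(Q,S)$ be a Dade pair, and let $j$ be a primitive idempotent of $S^Q$ with ${\rm Br}_Q(j)\ne0$. Puig's group $\hat F_S(Q)$ is $\Gamma(Q,jSj)$ modulo the images of $Q$ and of $j+J(jS^Qj)$. His polarizations provide natural homomorphisms $\omega'\colon\hat F_S(Q)\to k^*$ which are the identity on $k^*$ [15, 2.15].

By the Skolem–Noether theorem and the conjugacy of lifted idempotents, each element of $\Gamma(Q,S)$ can be written $(\alpha,as)$, where $a\in(S^Q)^*$ and $s$ fixes $j$ and acts trivially on $S(Q)$. Put
$$\omega(\alpha,as)=\omega'(\alpha,sj)\,{\rm Br}_Q(a).$$
If $s\in(S^Q)^*$ is such an element, then ${\rm Br}_Q(s)$ is a scalar, equal to $\omega'(1,sj)$. So the formula is well defined, and it gives a polarization in the sense of 3.1. Thus Theorem 5.4 covers every polarization allowed in [16].

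**6.3.** Keep the notation of 5.3. Let $b$ be the block of $(H,\theta)$, put $e=e_\theta$, and let $P$ be a Sylow $p$-subgroup of $H$. Following [16, 4.4], identify $\hat P$ with its image in $\hat L$ through the lifting $P\to A_\theta^*$ of determinant one. Then $O=P\cap\mathbb O_{p',p}(H)$.

The map $x\mapsto s\otimes[x,s]$ and the Hall–Higman lemma give
$$e(\mathcal O_*\hat G)e=\mathcal O_*\hat He\cong\mathcal O_*\hat Ke\otimes_{\mathcal O}\mathcal O_*\hat L\quad\text{and}\quad C_L(O)\subset O.\tag{6.3.1}$$
For $O\subset Q\subset P$, it follows that $C_H(Q)=C_K(Q)\times Z(Q)$. So $Q$ has a unique local point $\delta$ on $\mathcal O_*\hat He$; it is selfcentralizing and is determined by $\theta_Q$. Call it $\eta$ when $Q=O$, and $\gamma$ when $Q=P$. Then $\hat O_\eta\subset\hat Q_\delta\subset\hat P_\gamma$.

Cut $\mathcal O_*\hat Ke$ by a primitive $P$-fixed idempotent with nonzero Brauer image, and call the result $T$. By (6.3.1), the pair $(T,\hat L)$ satisfies conditions 5.5.1 and 5.5.2 of [16], which define a *source* of $b$. Puig's definitions allow any source, so we use this one.

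**6.4.** By (5.2.2), every fusion between local pointed groups contained in $\hat P_\gamma$ is induced by $H$. By Sylow's theorem and the equality $H=KN_H(O)$, it is then induced by $N_H(O)$. The group of outer automorphisms of $\hat O$ so obtained is $L/O$, and $\mathbb O_p(L/O)=1$. Thus $\hat O_\eta$ satisfies conditions 5.3.1 and 5.3.2 of [16], which define a *Fitting pointed group*.

It is the only one contained in $\hat P_\gamma$. Indeed, given two of them, each induces a normal $p$-subgroup, hence the trivial subgroup, of the outer fusion group of the other. Since both contain their centralizers in $P$, each contains the other.

Consequently, up to conjugation, the first two requirements of [16, 8.4] on a weight in $b$ say this: it is induced from a weight of $\hat H$ over $\theta$, with $O\subset Q\subset P$, and $\mu$ restricts on $\hat O$ to a multiple of some $\nu$. By 4.2, this means that it lies in the image of $\iota_\tau$.

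**6.5.** For $O\subset Q\subset P$, the conjugates of $e_{\theta_Q}$ under $N_G(\hat Q_\delta)$ are orthogonal, by (5.2.2) and (2.5.1). The stabilizer of $e_{\theta_Q}$ is $N_H(Q)$, and $\mathbb O_{p'}(N_H(Q))=C_K(Q)$. So, as in 6.3, the group $\hat N_H(Q)[\theta_Q]$ serves as the source group $\hat L^\delta$ of [16, 6.10].

Puig identifies this group with $\hat N_L(Q)$ by the isomorphism which is given by $\omega$ after reduction and is the identity over a Sylow $p$-subgroup [16, 5.8.7–5.8.9]. That isomorphism is $\sigma_Q$. Indeed, a $p$-subgroup of $N_H(Q)$ lifts uniquely to each of the groups $E$ and $E'$ of 3.3, and these are its liftings of determinant one. (Theorem 5.4 is insensitive to such normalizations, since its proof uses only the naturality of $\sigma_Q$.)

Definition 6.11.4 of [16] now reads
$$\hat F_{\mathcal O_*\hat G}(\hat Q_\delta,\mu)=\hat N_L(Q)_\mu[\mu],\qquad\text{so that}\qquad \hat F_{\mathcal O_*\hat G}(\hat O_\eta,\nu)=\hat G_\tau .$$
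The weight of $\hat G_\tau$ attached to $(Q,\psi)$ in [16, 6.16] is obtained by passing to $\hat N_L(Q)$ in this way, and then applying 2.3 first to $(O,\nu)$ and next to $(Q/O,\bar\mu)$. By the proofs of Propositions 4.3 and 4.4, it is $\iota_\tau^{-1}(Q,\psi)$, written as a triple.

The last requirement of [16, 8.4] is that this weight be inductive, which is exactly (5.3.4). Hence Theorem 5.4 gives [16, Corollary 8.7], together with the compatibility with blocks stated in [16, 1.3].

## References

[1] J. Alperin, *The main problem of block theory*, in Proceedings of the Conference on Finite Groups (Park City, 1975), Academic Press, 1976, 341–356.

[2] J. Alperin, *Weights for finite groups*, Proc. Sympos. Pure Math. 47 (1987), 369–379.

[3] D. Benson and J. Pevtsova, *A realization theorem for modules of constant Jordan type and vector bundles*, arXiv:1007.3827.

[4] J. Carlson, E. Friedlander and J. Pevtsova, *Modules of constant Jordan type*, J. reine angew. Math. 614 (2008), 191–234.

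[5] S. Chen, *A Galois-equivariant Dade–Glauberman–Nagao correspondence with central defect*, arXiv:2609.37558.

[6] E. Dade, *Endo-permutation modules over $p$-groups, I and II*, Ann. of Math. 107 (1978), 459–494, and 108 (1978), 317–346.

[7] E. Dade, *A correspondence of characters*, Proc. Sympos. Pure Math. 37 (1980), 401–403.

[8] E. Friedlander, J. Pevtsova and A. Suslin, *Generic and maximal Jordan types*, Invent. Math. 168 (2007), 485–522.

[9] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[10] I. M. Isaacs and G. Navarro, *Weights and vertices for characters of $\pi$-separable groups*, J. Algebra 177 (1995), 339–366.

[11] F. Ladisch, *Character correspondences induced by magic representations*, arXiv:1004.4538.

[12] G. Navarro, *Characters and Blocks of Finite Groups*, Cambridge University Press, 1998.

[13] L. Puig, *Local extensions in endo-permutation modules split: a proof of Dade's theorem*, in Séminaire sur les groupes finis, Tome III, Publ. Math. Univ. Paris VII, 1986, 199–205.

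[14] L. Puig, *Frobenius Categories versus Brauer Blocks*, Progress in Mathematics 274, Birkhäuser, 2009.

[15] L. Puig, *Weight parameterization of simple modules for $p$-solvable groups*, arXiv:1005.3748.

[16] L. Puig, *Parameterization of irreducible characters for $p$-solvable groups*, arXiv:1006.5229.

[17] G. Robinson, *Dade's projective conjecture for $p$-solvable groups*, J. Algebra 229 (2000), 234–248.

[18] J. Thévenaz, *$G$-Algebras and Modular Representation Theory*, Oxford University Press, 1995.

[19] A. Turull, *Above the Glauberman correspondence*, Adv. Math. 217 (2008), 2170–2205.

[20] A. Turull, *The strengthened Alperin weight conjecture for $p$-solvable groups*, J. Algebra 398 (2014), 469–480.

**Abstract.** Puig parameterized the irreducible characters of a finite $p$-solvable group, and of its central extensions, by conjugacy classes of inductive weights, compatibly with automorphisms, blocks and defects. We prove this theorem without source algebras or fusion theory, by showing that weights satisfy the same Clifford correspondences as characters. The splitting on which the parameterization depends is constructed directly from a generic nilpotent operator, without the classification of endo-permutation modules.
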